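\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\mk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[Half-space TASEP with a general reservoir]{Half-Space TASEP with a General Reservoir: Sharp Bounds through the Depinning Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the half-space TASEP in which the waiting time for an injection has a general law. For a non-exponential law neither the current nor the critical point is known. We prove an exact finite-size identity for every law with an exponential moment. Its only non-explicit term comes from two geodesics that separate at the boundary. This term has a sign for new-better-than-used laws, which include constants and all log-concave laws. For such laws the upper tail is bounded, at every size, by the large deviation rate of the solvable model with the same current. At the unknown critical point this gives the Tracy--Widom GOE tail bound with the exact constant $2/3$. In the pinned phase it gives a sharp bound on the variance. For new-worse-than-used laws, such as random injection rates, the asymptotic inequalities are reversed. Convergence to the GOE law itself is not proved.
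\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kardar--Parisi--Zhang (KPZ) growth model on a half-line has a phase transition driven by its boundary \cite{Kar85,BR01}. The height at the origin has Tracy--Widom GSE fluctuations when the boundary attracts weakly, and Gaussian fluctuations when it attracts strongly. At the depinning point between these regimes it has GOE fluctuations. The conjectured universal description is the \emph{half-space KPZ fixed point}. X.~Zhang \cite{Zha24} found its transition probabilities by solving the half-space totally asymmetric simple exclusion process (TASEP) from general initial data. Dauvergne and L.~Zhang \cite{DZ26} used that solution to construct the half-space directed landscape, and Chen \cite{Che26} obtained the same limits for polynuclear growth.

In these works the boundary rule is matched to the bulk so that the model stays solvable. Universality predicts that the choice of rule does not matter. The critical point is the hardest place to test this. After the rule is changed, the location of the critical point is unknown, and the usual stochastic and convex comparisons with a solvable boundary do not preserve criticality. Our aim is to obtain estimates with the predicted constants at this point, for boundaries that need not be close to the solvable one.

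\subsection{The model and previous results}

Let $\HH=\{(i,j)\in\mathbb Z^2:1\le j\le i\}$. The cells of $\HH$ carry independent weights $w_{ij}$. Off the diagonal the weights are exponential with mean one. On the diagonal they have a law $\nu$ on $(0,\infty)$, which we call the \emph{wall law}. We write $\omega$ for a variable with law $\nu$ and set $\bar\nu(r)=\PP(\omega>r)$. Throughout, we assume that $\E e^{s\omega}<\infty$ for some $s>0$. The last passage times are
\begin{equation}\label{eq:rec}
G(i,j)=w_{ij}+\max\{G(i-1,j),G(i,j-1)\},\qquad G_n=G(n,n),
\end{equation}
with $G=0$ outside $\HH$.

These times describe TASEP on $\{1,2,\dots\}$ started empty. Particle $j$ enters site $1$ at time $G_j$, and jumps from site $i-j$ to the next site at time $G(i,j)$. Whenever site $1$ becomes empty, the reservoir refills it after a delay with law $\nu$.

By superadditivity the limits
\begin{equation}\label{eq:limits}
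g=\lim_{n\to\infty}\frac{\E G_n}{n},\qquad
\Lambda(s)=\lim_{n\to\infty}\frac{\log Z_n(s)}{n},\qquad Z_n(s)=\E e^{sG_n},\quad s\ge0,
\end{equation}
exist, and each equals the supremum over $n$. We have $4\le g<\infty$; see Appendix~\ref{app}. Define the \emph{effective rate} $\alpha\in(0,\frac12]$ by
\[
g=\frac1{\alpha(1-\alpha)}.
\]
We call $\nu$ \emph{pinned} if $g>4$. We call it \emph{critical} if $g=4$ and the law of $\lambda\omega$ is pinned for every $\lambda>1$.

The solvable case is $\nu=\mathrm{Exp}(\alpha)$. For $\alpha\le\frac12$ its effective rate is $\alpha$. If $\alpha<\frac12$, then $(G_n-gn)/\sqrt n$ is asymptotically Gaussian with variance
\[
\sigma_\alpha^2=\frac{1-2\alpha}{\alpha^2(1-\alpha)^2}.
\]
If $\alpha=\frac12$, then
\[
\chi_n=\frac{G_n-4n}{2^{4/3}n^{1/3}}
\]
converges to the GOE law \cite{BBCS18}, whose upper tail at $r$ is $\exp(-(\frac23+o(1))r^{3/2})$.

The large deviations of the current through a Poisson reservoir were derived in \cite{BD06,dGE11}. In our variables they are described by
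\begin{equation}\label{eq:Lambda-a}
\Lambda_a(s)=\int_{a-s}^{a}\frac{dp}{p(1-p)}=\log\frac{a(1-a+s)}{(1-a)(a-s)},\qquad 0\le s<a<1,
\end{equation}
with $\Lambda_a(s)=\infty$ for $s\ge a$, and by $I_a(x)=\sup_{s\ge0}(sx-\Lambda_a(s))$.

Much less is known about other boundaries. Sonigo \cite{Son09} studied TASEP with a finite-range injection mechanism. Ginsburg \cite{Gin24} proved pinning and Gaussian limits for general half-space polymers whose growth rate exceeds that of the bulk. We know of no earlier estimate with a sharp constant at the critical point of a non-exponential wall.

We use two standard classes of laws \cite{SS07}. The law $\nu$ is \emph{new better than used} (NBU) if
\[
\bar\nu(r+r')\le\bar\nu(r)\bar\nu(r')\qquad\text{for all }r,r'\ge0.
\]
It is \emph{new worse than used} (NWU) if the reverse inequality holds. Every log-concave law is NBU. So is a constant, which is the homogeneous wall of the depinning problem. Mixtures of exponential laws are NWU; they describe a reservoir that draws a new random rate for each particle.

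Our main theorem says that the solvable wall is extremal in both classes.

\begin{theorem}\label{thm:main}
Let $\nu$ have effective rate $\alpha$.
\begin{enumerate}
\item If $\nu$ is NBU, then for all $n\ge1$, $s\ge0$ and $x>0$,
\[
\E e^{sG_n}\le e^{n\Lambda_\alpha(s)},\qquad \PP(G_n\ge xn)\le e^{-nI_\alpha(x)}.
\]
\item If $\nu$ is NWU and is pinned or critical, then for all $s\ge0$ and $x>0$,
\[
\Lambda(s)\ge\Lambda_\alpha(s),\qquad
I(x):=-\lim_{n\to\infty}\frac1n\log\PP(G_n\ge xn)\le I_\alpha(x).
\]
\end{enumerate}
\end{theorem}

The bounds depend on $\nu$ only through its time constant. Both parts apply to $\mathrm{Exp}(\alpha)$ with $\alpha\le\frac12$, so the exponential rates cannot be improved.

\subsection{Fluctuations}

Letting $s$ tend to zero with $n$ gives bounds on the scale of the fluctuations.

\begin{theorem}\label{thm:fluct}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be NBU with $g=4$; this includes the critical case. Then $(\chi_n)$ is tight, and for all $n\ge1$ and $0\le r\le n^{2/3}$,
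\[
\PP(\chi_n\ge r)\le\exp\Big(-\tfrac23r^{3/2}+r^{5/2}n^{-2/3}\Big).
\]
\item Let $\nu$ be NWU and critical. Then $I(4+x)\le(\frac16+o(1))x^{3/2}$ as $x\downarrow0$.
\item Let $\nu$ be pinned. If $\nu$ is NBU, then $\limsup_n n^{-1}\Var G_n\le\sigma_\alpha^2$. If $\nu$ is NWU, then $\liminf_n n^{-1}\Var G_n\ge\sigma_\alpha^2$.
\end{enumerate}
\end{theorem}

The constant in (2) is again that of the GOE tail, since $\frac16nx^{3/2}=\frac23r^{3/2}$ when $xn=2^{4/3}n^{1/3}r$. Every NBU or NWU law has exactly one critical multiple; see Remark~\ref{rem:critical}.

These results fall short of critical universality. For each class we obtain one side of the predicted asymptotics. The other side would require showing that the remainder in Theorem~\ref{thm:identity} is of lower order near the critical point, and we have not been able to do this.

\subsection{Method and organization of the paper}

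The stationary measure $\mu$ of the solvable model obeys the matrix product relation of Derrida, Evans, Hakim and Pasquier \cite{DEHP93}. For words $A$ and $B$, and with $J$ the current, it reads
\[
\mu(A10B)=J\,\big(\mu(A1B)+\mu(A0B)\big).
\]
We give a dynamical counterpart of this relation for an arbitrary wall. Replace one site of a configuration by the pair $10$, and require a geodesic to pass through the corner so created. After summation over the site, this operation commutes with the bulk dynamics. At the wall it fails to commute for one reason: a running injection clock is exchanged for a fresh one. Green's formula turns the discrepancy into the weight of an event on which two geodesics separate at the wall. Planarity fixes their order, so the NBU or NWU property fixes the sign.

As in \cite{NQR20,Zha24}, the identity is proved by writing down a function and checking a Kolmogorov equation and an initial condition. We were also guided by the integration by parts formula of Gu and Quastel \cite{GQ24} for the KPZ equation, in which two polymer paths contribute only up to their first meeting.

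Section~\ref{sec:identity} proves the identity. Section~\ref{sec:asymptotics} converts it into a differential inequality for $\Lambda$ and deduces the two theorems. Appendix~\ref{app} collects the standard estimates that we use.

\section{An exact identity for a general wall}\label{sec:identity}

\subsection{Notation and the main result}

We say that a cell $u$ is \emph{filled} at time $G(u)$. A configuration is a word $\eta=\eta_1\eta_2\cdots$ in the letters $0,1$ with finitely many ones. Particles are numbered from the right.

A \emph{state} consists of a configuration, the entry times of its particles and, if $\eta_1=0$, the time $\tau$ at which the next injection is scheduled. In the last case we write the state as $0^\tau B$. Entry times are suppressed from the notation. The state $\eta(t)$ of our TASEP is a Markov process.

A \emph{corner} of a state is an unfilled cell whose predecessors in $\HH$ are all filled. There are two kinds.
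\begin{itemize}
\item A pair $10$ at sites $x,x+1$, whose particle has number $j$, is the corner $(j+x,j)$.
\item If $\eta_1=0$ and there are $N$ particles, then $(N+1,N+1)$ is the \emph{wall corner}.
\end{itemize}

Let $\E_{t,\xi}$ refer to the process started from the state $\xi$ at time $t$. The wall corner is filled at its scheduled time. Any other corner $(i,j)$ is filled at time $t+w_{ij}$. The remaining cells follow \eqref{eq:rec}. If particle $n$ is already present, $G_n$ means its entry time.

Start from an unfilled cell $u$ and step repeatedly to the predecessor that is filled last. Ties have probability zero. This traces the geodesic of $u$ back to a corner of $\xi$, which we call the \emph{root} of $u$. A filled cell has no root.

In this section we fix
\[
2\le k<n<m,\qquad v=(m,k),
\]
and a function $\varphi\in C^1(\mathbb R)$ such that $\varphi$ and $\varphi'$ are bounded. Let $\Phi$ be a primitive of $\varphi$. For $\sigma>t$, let $\mathcal E$ be the event that the root of $(n,n)$ is the wall corner and the root of $v$ is the corner at sites $2,3$. Define
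\begin{equation}\label{eq:Omega}
\Omega(t,\sigma,B)=\E_{t,\,0^\sigma10B}\big[\varphi'(G_n);\,\mathcal E\big].
\end{equation}

When site $1$ is empty at time $t$, let $e_t$ be the time for which it has been empty. Write $B_t=\eta_3(t)\eta_4(t)\cdots$, and define the remainder
\begin{equation}\label{eq:R}
\mathcal R=\E\int_0^\infty\!\!\int_0^\infty 1_{\eta_1(t)=\eta_2(t)=0}
\left(\bar\nu(r)-\frac{\bar\nu(e_t+r)}{\bar\nu(e_t)}\right)\Omega(t,t+r,B_t)\,dr\,dt.
\end{equation}

Finally, let $G'(u)$ be the passage time in $\HH$ from $(2,2)$ to $u$. Put $G_n'=G'(n,n)$, which has the law of $G_{n-1}$, and set
\[
D_v=\big(G(v)-G'(v)\big)-\big(G_n-G_n'\big).
\]

\begin{theorem}\label{thm:identity}
For every wall law,
\begin{multline}\label{eq:identity}
\E\big[\varphi(G_n)\big(G(m,k)-G(m-1,k)\big)\big]\\
+\E\big[\varphi(G_{n-1})\big(G(m-1,k)-G(m-1,k-1)\big)\big]\\
=\E\Phi(G_n)-\E\Phi(G_{n-1})+\E\big[D_v\,\varphi(G_n')\big]-\mathcal R.
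\end{multline}
Moreover $D_v\ge0$, and $D_v=0$ whenever the geodesic from $(1,1)$ to $v$ visits a diagonal cell other than $(1,1)$.
\end{theorem}

The remainder vanishes for an exponential wall. If $\varphi$ is nondecreasing then $\Omega\ge0$, so $\mathcal R\ge0$ for NBU laws and $\mathcal R\le0$ for NWU laws.

Now take nonnegative nondecreasing functions $\varphi$ that increase to $e^{sx}$. Since $\E\Phi(G_n)-\E\Phi(G_{n-1})=\E\int_{G'_n}^{G_n}\varphi$, monotone convergence gives the following.

\begin{corollary}\label{cor:ineq}
Let $s>0$ and $Z_n=Z_n(s)<\infty$. Let $\mathcal S_v$ be the left side of \eqref{eq:identity} for $\varphi(x)=e^{sx}$. Then
\begin{align*}
\mathcal S_v&\le\frac{Z_n-Z_{n-1}}s+\E\big[D_ve^{sG'_n}\big]&&\text{if $\nu$ is NBU},\\
\mathcal S_v&\ge\frac{Z_n-Z_{n-1}}s&&\text{if $\nu$ is NWU}.
\end{align*}
\end{corollary}

\subsection{Properties of marked states}

A \emph{marked state} is a state together with one of its corners. We show the mark by brackets, as in $A\mk{10}B$ or $\mk{0^\sigma}B$. For a marked state $\zeta$ with underlying state $\xi$, set
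\[
T(\zeta)=T(t,\zeta)=\E_{t,\xi}\big[\varphi(G_n);\ \text{the root of $v$ is the marked corner}\big].
\]
This function is bounded, and it involves only the finitely many cells in columns $1,\dots,m$. It vanishes unless the marked cell is coordinatewise at most $v$. Since $k<n$, it therefore does not depend on the entry times of particles at or to the right of the mark. We never need to specify those times.

Let $\eta^x$ be the state after a jump from $x$ to $x+1$. The generator of the bulk jumps is
\[
\cL f(\eta)=\sum_{x\ge1}\eta_x(1-\eta_{x+1})\big(f(\eta^x)-f(\eta)\big).
\]
A jump from site $1$ starts a fresh clock, so $f(\eta^1)$ means $\E f(0^{t+\omega}1\eta_3\cdots)$. On marked states, $\cL^\circ$ denotes the same sum with the marked corner omitted.

\begin{lemma}\label{lem:backward}
The function $T$ is continuously differentiable in $t$ before the scheduled injection, and
\begin{align}
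(\partial_t+\cL^\circ)T(\mk{0^\sigma}B)&=0,\label{eq:bw-wall}\\
(\partial_t+\cL^\circ)T(A\mk{10}B)&=T(A\mk{10}B)-T^--T^+-K.\label{eq:bw-bulk}
\end{align}
Here $T^-$ and $T^+$ are the values of $T$ at $A01B$, marked at the corner that the jump creates on its left and on its right. Each is zero if no such corner is created. The term $K$ equals $\E_{t,A01B}\varphi(G_n)$ if the marked cell is $v$, and is zero otherwise.

The function $T$ extends continuously in $(t,\sigma)$ to $t\le\sigma$. At $t=\sigma$,
\begin{equation}\label{eq:fire}
\begin{gathered}
T(0^\sigma A\mk{10}B)=T(1A\mk{10}B),\\
T(\mk{0^\sigma}0B)=T(\mk{10}B),\qquad T(\mk{0^\sigma}1B)=0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Filling an unmarked corner does not change whether the marked corner is the root of $v$. Suppose instead that the marked corner is filled. It was the root of $v$ exactly when it equals $v$, or when the new root of $v$ is one of the corners just created.

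Condition on the first transition in columns $1,\dots,m$. This gives the integral form of \eqref{eq:bw-wall} and \eqref{eq:bw-bulk}, with terminal values \eqref{eq:fire}. The integral equation expresses $T$ through states with one more filled cell. Induction on the number of unfilled cells in these columns shows that $T$ is continuous in $t$, $\sigma$ and the entry times. We may then differentiate the integral equation in $t$.
\end{proof}

Put $\Delta(\sigma,B)=T(\mk{0^\sigma}01B)-T(\mk{0^\sigma}10B)$.

\begin{lemma}\label{lem:green}
For $\sigma_1,\sigma_2>t$,
\[
T(0^{\sigma_2}\mk{10}B)-T(0^{\sigma_1}\mk{10}B)+\int_{\sigma_1}^{\sigma_2}\Delta(\sigma,B)\,d\sigma
=\int_{\sigma_1}^{\sigma_2}\Omega(t,\sigma,B)\,d\sigma.
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma_1<\sigma_2$ and that $v$ is unfilled. In the state $0^\sigma10B$ the wall corner is some cell $(l,l)$. The corner at sites $2,3$ is then $c=(l+1,l-1)$.

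Fix all other weights, and let $\theta\ge t$ be the time at which $c$ is filled. Each filling time has the form $\max\{\sigma+c_1,\theta+c_2,c_3\}$ with constants $c_i\in[-\infty,\infty)$. Hence $f=\varphi(G_n)$ and $h=G(v)$ are continuous in $(\sigma,\theta)$, and are $C^1$ on each of finitely many polygons. The derivatives $h_\sigma$ and $h_\theta$ are the indicators that the root of $v$ is $(l,l)$ and $c$, respectively.

Let $\Theta-t$ be an independent exponential variable with mean one. Green's formula on $[\sigma_1,\sigma_2]\times[t,\Theta]$ gives
\begin{multline*}
\int_t^\Theta\big[(fh_\theta)(\sigma_2,\theta)-(fh_\theta)(\sigma_1,\theta)\big]d\theta
+\int_{\sigma_1}^{\sigma_2}\big[(fh_\sigma)(\sigma,t)-(fh_\sigma)(\sigma,\Theta)\big]d\sigma\\
=\int_{\sigma_1}^{\sigma_2}\!\!\int_t^\Theta(f_\sigma h_\theta-f_\theta h_\sigma)\,d\theta\,d\sigma.
\end{multline*}
Take expectations and use $\E\int_t^\Theta\psi(\theta)\,d\theta=\E\psi(\Theta)$. Setting $\theta=t$ amounts to starting from $0^\sigma01B$. The left side therefore becomes the left side of the lemma, and the term $f_\sigma h_\theta$ gives $\Omega$.

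It remains to show that $f_\theta h_\sigma=0$ almost everywhere. Otherwise the geodesic of $(n,n)$ would start at $(l+1,l-1)$ and the geodesic of $v$ at $(l,l)$. Since $k<n<m$, these two paths share a cell. They would then have the same root, which is a contradiction.
\end{proof}

\subsection{Kolmogorov equation}

\subsubsection{Overview of the argument}

For a state $\eta$ and $x\ge1$, replace the letter at $x$ by a marked pair and put
\[
T_x(\eta)=T(\eta_1\cdots\eta_{x-1}\mk{10}\eta_{x+1}\cdots).
\]
For $x\ge2$ the scheduled injection time is kept. Note that $T_x=0$ for $x\ge m$. Define a wall term, with oriented integrals, by
\begin{align*}
W(1B)&=\E\int_t^{t+\omega}T(\mk{0^\sigma}1B)\,d\sigma,\\
W(0^\tau B)&=\int_t^\tau T(\mk{0^\sigma}0B)\,d\sigma+\E\int_\tau^{t+\omega}T(\mk{0^\sigma}1B)\,d\sigma.
\end{align*}
The function to be checked is
\[
H(t,\eta)=\sum_{x\ge1}T_x(\eta)+W(\eta).
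\]
By \eqref{eq:fire} we have $H(\tau,0^\tau B)=H(\tau,1B)$. Thus $H$ does not jump at an injection.

Let $K_x$ be the term $K$ of \eqref{eq:bw-bulk} that belongs to $T_x$. It vanishes unless $x=m-k$.

\begin{proposition}\label{prop:kolm}
If $\eta=0^\tau0B$, then
\[
(\partial_t+\cL)H=-K_{m-k}-\int_0^\infty\big(\bar\nu(r)-1_{\tau>t+r}\big)\Omega(t,t+r,B)\,dr.
\]
For all other states, $(\partial_t+\cL)H=-K_{m-k}$.
\end{proposition}

The proof rests on two computations. In both we write
\[
P_0=\E\, T(\mk{0^{t+\omega}}1\eta_2\eta_3\cdots),\qquad B=\eta_3\eta_4\cdots.
\]

\begin{lemma}\label{lem:bulk}
We have
\begin{multline*}
(\partial_t+\cL)\sum_{x\ge1}T_x=(1-\eta_1)T_1-P_0-K_{m-k}\\
+1_{\eta_1=\eta_2=0}\Big(T(0^\tau\mk{10}B)-\E\,T(0^{t+\omega}\mk{10}B)\Big).
\end{multline*}
\end{lemma}

\begin{lemma}\label{lem:wall}
We have
\[
(\partial_t+\cL)W=-(1-\eta_1)T_1+P_0-1_{\eta_1=\eta_2=0}\,\E\int_\tau^{t+\omega}\Delta(\sigma,B)\,d\sigma.
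\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kolm}]
Add the two formulas. The terms $(1-\eta_1)T_1$ and $P_0$ cancel. Apply Lemma~\ref{lem:green} with $\sigma_1=\tau$ and $\sigma_2=t+\omega$. The terms carrying the indicator then sum to
\[
-\E\int_\tau^{t+\omega}\Omega(t,\sigma,B)\,d\sigma
=-\int_0^\infty\big(\bar\nu(r)-1_{\tau>t+r}\big)\Omega(t,t+r,B)\,dr.\qedhere
\]
\end{proof}

\subsubsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
For $x\ge1$ let $j_x=\eta_x(1-\eta_{x+1})$ and
\[
P_x=T(\eta_1\cdots\eta_{x-1}\mk{10}1\,\eta_{x+2}\cdots),\qquad
Q_x=T(\eta_1\cdots\eta_{x-1}0\mk{10}\eta_{x+2}\cdots).
\]
In $Q_1$ the clock is fresh, so $Q_1=\E\,T(0^{t+\omega}\mk{10}B)$. By convention $\eta_0=1$ and $j_0=0$.

The jumps of $\eta$ that do not involve site $x$ correspond exactly to the unmarked jumps of the state defining $T_x$. A jump into $x$ turns $T_x$ into $Q_{x-1}$. A jump out of $x$ turns it into $P_x$. In \eqref{eq:bw-bulk} we have $T^-=\eta_{x-1}P_{x-1}$ and $T^+=(1-\eta_{x+1})Q_x$. Therefore
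\begin{multline*}
(\partial_t+\cL)T_x=j_{x-1}(Q_{x-1}-T_x)+j_x(P_x-T_x)\\
+T_x-\eta_{x-1}P_{x-1}-(1-\eta_{x+1})Q_x-K_x.
\end{multline*}
Summing over $x$ gives $\sum_xT_x-P_0-K_{m-k}+\sum_{x\ge1}C_x$, where
\[
C_x=j_x(P_x+Q_x-T_x-T_{x+1})-\eta_xP_x-(1-\eta_{x+1})Q_x.
\]
For $\eta_x\eta_{x+1}=10,\ 11,\ 00,\ 01$, the value of $C_x$ is
\[
-T_x-T_{x+1},\qquad -P_x,\qquad -Q_x,\qquad 0,
\]
respectively. In the second case $P_x=T_x$. In the third case $Q_x=T_{x+1}$, except when $x=1$, where the two clocks differ. Hence
\[
C_x=-\eta_xT_x-(1-\eta_{x+1})T_{x+1}+1_{x=1}1_{\eta_1=\eta_2=0}(T_2-Q_1).
\]
After summation, the first two terms cancel all of $\sum_xT_x$ except $(1-\eta_1)T_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Since $T$ and $\partial_tT$ are bounded and continuous, we may differentiate under the integrals. There are three contributions.

First, the limits of integration move. The limit $t+\omega$ contributes $P_0$. By \eqref{eq:fire}, the limit $t$ contributes $-T_1$ if $\eta_1=0$ and nothing if $\eta_1=1$.

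Second, combine the time derivative of the integrands with the jumps inside $\eta_2\eta_3\cdots$. By \eqref{eq:bw-wall} these cancel, with one exception. If $\eta_2=0$, the state $\mk{0^\sigma}10B$ has a further jump, to $\mk{0^\sigma}01B$. This leaves
\[
-\E\int_\tau^{t+\omega}\Delta(\sigma,B)\,d\sigma\quad\text{if }\eta=0^\tau0B,\qquad
-\E\int_t^{t+\omega}\Delta(\sigma,B)\,d\sigma\quad\text{if }\eta=10B.
\]

Third, if $\eta=10B$, then $\cL$ contains the jump to $0^{t+\omega'}1B$, where $\omega'$ is an independent copy of $\omega$. The second integral in $W(0^{t+\omega'}1B)$ runs from $t+\omega'$ to $t+\omega$, so its mean is zero. This jump therefore contributes
\[
\E W(0^{t+\omega'}1B)-W(10B)=\E\int_t^{t+\omega}\Delta(\sigma,B)\,d\sigma,
\]
which cancels the term left over for $\eta=10B$.
\end{proof}

\subsection{Initial condition}

The initial state is $\eta(0)=0^{w_{11}}00\cdots$.

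\begin{proposition}\label{prop:initial}
The statements about $D_v$ in Theorem~\ref{thm:identity} hold, and
\[
\E H(0,\eta(0))=\E\Phi(G_n)-\E\Phi(G_{n-1})+\E\big[D_v\,\varphi(G'_n)\big].
\]
\end{proposition}

\begin{proof}
A path from $(1,1)$ to $(n,n)$ meets every path from $(2,2)$ to $v$. Exchanging the tails of the two geodesics gives $G(v)+G'_n\ge G_n+G'(v)$, that is, $D_v\ge0$. If the geodesic from $(1,1)$ to $v$ visits $(l,l)$ with $l\ge2$, then it meets every path from $(2,2)$ to $(n,n)$. The same exchange then gives $D_v\le0$.

The second integral in $W(\eta(0))$ has mean zero by symmetry. Thus, at $t=0$,
\begin{equation}\label{eq:H0}
\E H(0,\eta(0))=\E\int_0^{w_{11}}T(\mk{0^\sigma}00\cdots)\,d\sigma+\sum_{x\ge1}\E\, T_x(\eta(0)).
\end{equation}
The state in the $x$-th summand has a single marked particle at $x$, and a fresh clock if $x\ge2$.

For $u\ge0$, replace the filling times in the first row by $(G(i,1)-u)^+$. Let $G^u$ be the resulting solution of \eqref{eq:rec} in the other rows. For every cell $z$ above the first row,
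\[
G^u(z)=\max\{G(z)-u,\;G'(z)\}.
\]
In particular, the root of $v$ lies in the first row exactly when $u<G(v)-G'(v)$.

For $u<w_{11}$, the times $G^u$ describe the empty system with its first injection at time $w_{11}-u$. For $G(x,1)\le u<G(x+1,1)$, they describe a single particle at $x$ that first jumps at time $G(x+1,1)-u$, with a fresh clock $w_{22}$ if $x\ge2$. As $u$ runs over this interval, the jump time runs over $(0,w_{x+1,1}]$. Since $\E\int_0^w\psi=\E\psi(w)$ for an exponential variable $w$ of mean one, \eqref{eq:H0} equals
\[
\E\int_0^{G(v)-G'(v)}\varphi\big(\max\{G_n-u,G_n'\}\big)\,du.
\]
Splitting the integral at $u=G_n-G'_n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Every cell filled in $\eta$ is also filled in each state occurring in $H(t,\eta)$. Hence $H(t,\eta(t))=0$ for $t\ge G(v)$. Both $W$ and the $\Omega$ term vanish once $k$ particles have entered. It follows that $\sup_t|H(t,\eta(t))|\le C(1+\sum_{l\le k}w_{ll})$. It also follows, since $\E\omega^2<\infty$, that the $\Omega$ term is absolutely integrable in time.

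Only finitely many transitions affect $H$, and injections cause no jump. Dynkin's formula and Proposition~\ref{prop:kolm} therefore give
\begin{equation}\label{eq:dynkin}
\E\int_0^\infty K_{m-k}(t,\eta(t))\,dt=\E H(0,\eta(0))-\mathcal R.
\end{equation}
Here we used that, given the configurations up to time $t$, the event $\tau>t+r$ has probability $\bar\nu(e_t+r)/\bar\nu(e_t)$.

It remains to identify the left side. Let $x=m-k$. The marked cell in $T_x$ is $v$ exactly when $k-1$ particles of $\eta$ lie strictly to the right of $x$.

In a state with $N$ particles, number the holes from the left as $N+1,N+2,\dots$. Hole $i$ disappears at time $G_i$, and its motion depends only on what lies to its left. The hole in the marked pair has number $m>n$. So $G_n$ is determined by the part of the state to the left of $x$, which is shared with $\eta$. There are two cases.
\begin{itemize}
\item If $\eta_x=1$, we have inserted a hole, and the numbering to the left of $x$ is unchanged. Then $K_x=\E_{t,\eta}\varphi(G_n)$. This case occurs for $G(m-1,k)\le t<G(m,k)$.
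\item If $\eta_x=0$, we have inserted a particle, and all numbers to the left of $x$ increase by one. Then $K_x=\E_{t,\eta}\varphi(G_{n-1})$. This case occurs for $G(m-1,k-1)\le t<G(m-1,k)$.
\end{itemize}
By the Markov property, the left side of \eqref{eq:dynkin} is the left side of \eqref{eq:identity}. Proposition~\ref{prop:initial} completes the proof.
\end{proof}

\section{Asymptotics and comparison with the solvable wall}\label{sec:asymptotics}

\subsection{Reduction to a differential inequality}

For $0\le s<1$ let
\[
\Lambda_*(s)=2\log\frac{1+s}{1-s}.
\]
By \eqref{eq:rains}, the full-space passage time $L$ across an $\ell\times\ell$ square satisfies $\E e^{sL}\le e^{\ell\Lambda_*(s)}$.

Fix $0<s<1$. By \eqref{eq:Lambda-a}, the map $a\mapsto\Lambda_a(s)$ on $(s,1)$ is symmetric about $\frac{1+s}2$. It decreases strictly from $\infty$ to $\Lambda_*(s)$ on $(s,\frac{1+s}2]$.

The function $\Lambda$ is convex and nondecreasing. Let $s_\infty=\sup\{s:\Lambda(s)<\infty\}$, which lies in $(0,1]$ by Appendix~\ref{app}. Define the open set
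\[
\mathcal O=\{0<s<s_\infty:\ \Lambda(s)>\Lambda_*(s)\}.
\]
In this subsection and the next, $s\in\mathcal O$ is a fixed point at which $\Lambda$ is differentiable. We abbreviate $\Lambda=\Lambda(s)$, $\Lambda'=\Lambda'(s)$ and $\Lambda_*=\Lambda_*(s)$. Since $\Lambda'\ge\Lambda/s>4$, there is a unique $\rho\in(0,\frac12)$ with
\begin{equation}\label{eq:rho}
\Lambda'=\frac1{\rho(1-\rho)}=\frac1{1-\rho}+\frac1\rho.
\end{equation}

\begin{proposition}\label{prop:ode}
If $\nu$ is NBU, then
\[
e^{-\Lambda}\le\frac{\rho(1-\rho-s)}{(1-\rho)(\rho+s)}.
\]
If $\nu$ is NWU, the reverse inequality holds.
\end{proposition}

When $\rho+s<1$, the right side equals $\exp(-\Lambda_{\rho+s}(s))$.

Let $d\Q_n=Z_n^{-1}e^{sG_n}\,d\PP$ and $\kappa=\rho^2/(1-\rho)^2$. For $\varepsilon>0$ put $M=\lfloor\varepsilon n\rfloor$ and
\[
\mathcal B_n=\{(m,k):\ n<m\le n+M,\ \ n-2M<k\le n-M\}.
\]
We state two lemmas, which are proved in the next subsection.

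\begin{lemma}\label{lem:profile}
Locally uniformly on $U=\{(x,y):\kappa x<y<\min(1,x)\}$,
\[
\frac1n\,\E_{\Q_n}G(\lfloor xn\rfloor,\lfloor yn\rfloor)\longrightarrow\frac x{1-\rho}+\frac y\rho.
\]
\end{lemma}

\begin{lemma}\label{lem:origin}
If $\varepsilon$ is small enough, then $\max_{v\in\mathcal B_n}\E[D_ve^{sG'_n}]=o(Z_n)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ode}]
Take $\varepsilon$ so small that Lemma~\ref{lem:origin} applies and $[1,1+\varepsilon]\times[1-2\varepsilon,1-\varepsilon]\subset U$. Let $r_n=Z_{n-1}/Z_n\le1$.

Average $\mathcal S_v$ over $v\in\mathcal B_n$. Its first term telescopes in $m$ and its second in $k$. Lemma~\ref{lem:profile}, applied to $\Q_n$ and to $\Q_{n-1}$, gives
\[
\frac1{M^2Z_n}\sum_{v\in\mathcal B_n}\mathcal S_v=\frac1{1-\rho}+\frac{r_n}\rho+o(1).
\]
If $\nu$ is NBU, Corollary~\ref{cor:ineq} and Lemma~\ref{lem:origin} bound this above by $(1-r_n)/s+o(1)$. Hence
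\[
\limsup_{n\to\infty}r_n\le\frac{1/s-1/(1-\rho)}{1/s+1/\rho}=\frac{\rho(1-\rho-s)}{(1-\rho)(\rho+s)}.
\]
If $\nu$ is NWU, the same quantity is a lower bound for $\liminf r_n$. The geometric means of the $r_n$ converge to $e^{-\Lambda}$, so $e^{-\Lambda}$ lies between $\liminf r_n$ and $\limsup r_n$.
\end{proof}

\subsection{The tilted measure}

For $l<l'$, let $X_{l,l'}$ be the largest weight of a path from $(l+1,l)$ to $(l',l'-1)$ that avoids the diagonal. Let $Y_{l'}$ be the passage time from $(l',l')$ to $(n,n)$. The variables $G_l$, $X_{l,l'}$ and $Y_{l'}$ are independent, and
\begin{equation}\label{eq:pieces}
\E e^{sG_l}\le e^{l\Lambda},\qquad \E e^{sX_{l,l'}}\le e^{(l'-l)\Lambda_*},\qquad \E e^{sY_{l'}}\le e^{(n-l'+1)\Lambda}.
\end{equation}
If $l<l'$ are consecutive visits of the geodesic of $G_n$ to the diagonal, then $G_n=G_l+X_{l,l'}+Y_{l'}$. Recall also that $Z_n=e^{n\Lambda+o(n)}$.

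\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The left side is monotone in $x$ and $y$, and the limit is continuous. It is therefore enough to prove pointwise convergence. Fix $(x,y)\in U$ and put $v=(m,k)=(\lfloor xn\rfloor,\lfloor yn\rfloor)$. Let $\delta>0$ be small. Constants $C$ below do not depend on $\delta$.

\smallskip\noindent\emph{The diagonal.}
By \eqref{eq:pieces}, the $\Q_n$-probability that two consecutive visits differ by more than $\delta n$ is at most
\[
n^2Z_n^{-1}e^{(n+1)\Lambda-\delta n(\Lambda-\Lambda_*)}\longrightarrow0.
\]
Choose $\theta>0$ so small that $\Lambda(s\pm\theta)\le\Lambda\pm\theta\Lambda'+\theta\delta/2$. The exponential Chebyshev inequality gives
\[
\E\big[e^{sG_l};\,|G_l-l\Lambda'|>\delta n\big]\le2e^{l\Lambda-\theta\delta n/2}.
\]
Multiply by the bounds for $X_{l,l'}$ and $Y_{l'}$, and sum over $l$ and $l'$. This shows that, with $\Q_n$-probability tending to one, every visit $l<n$ satisfies $|G_l-l\Lambda'|\le\delta n$.

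Since $G_l$ increases with $l$, the following two statements hold with $\Q_n$-probability tending to one:
\begin{gather}
\text{the geodesic of $G_n$ stays in the strip }\{i-j\le\delta n\},\label{eq:strip}\\
|G_l-l\Lambda'|\le C\delta n\quad\text{for all }l\le(1-2\delta)n.\label{eq:linear}
\end{gather}

\smallskip\noindent\emph{Upper bound.}
Let $F_n$ be the event that, for some $(i,j)$, a path from $(i+1,j)$ to $v$ lying outside the strip has weight larger than
\[
\frac{m-i}{1-\rho}+\frac{k-j+1}\rho+\delta n.
\]
Apply \eqref{eq:rains} with $p=1-\rho$ and a small exponent. A union bound gives $\PP(F_n)\to0$.

On \eqref{eq:strip}, $G_n$ equals the passage time restricted to the strip. The latter is independent of $F_n$ and never exceeds $G_n$. So the $\Q_n$-probability that $F_n$ and \eqref{eq:strip} both occur is at most $\PP(F_n)$. Hence $\Q_n(F_n)\to0$.

Let $(i,j)$ be the last cell in the strip on the geodesic of $v$. Then $i\le k+\delta n\le(1-2\delta)n$ and $G(i,j)\le G_i$. Outside $F_n$, \eqref{eq:linear} and \eqref{eq:rho} give
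\[
G(v)\le i\Lambda'+\frac{m-i}{1-\rho}+\frac{k-j+1}\rho+C\delta n\le\frac m{1-\rho}+\frac k\rho+C\delta n.
\]
By H\"older's inequality, $\E_{\Q_n}e^{\theta G_m}\le e^{Cn}$ for some fixed $\theta>0$. Since $G(v)\le G_m$, the variables $G(v)/n$ are uniformly integrable under $\Q_n$. The upper bound on the mean follows by letting $\delta\downarrow0$.

\smallskip\noindent\emph{Lower bound.}
Choose $z\in(0,y)$ with $y-z=\kappa(x-z)$, and let $l=\lfloor zn\rfloor$. Let $L$ be the passage time in $\HH$ from $(l+1,l)$ to $v$, so that $G(v)\ge G_l+L$. Both $L$ and $e^{sG_n}$ increase with the weights. The Harris inequality and \eqref{eq:rost} give
\[
\liminf_{n\to\infty}\frac{\E_{\Q_n}L}n\ge\liminf_{n\to\infty}\frac{\E L}n
\ge\big(\sqrt{x-z}+\sqrt{y-z}\big)^2=\frac{x-z}{1-\rho}+\frac{y-z}\rho.
\]
By \eqref{eq:linear}, $\liminf n^{-1}\E_{\Q_n}G_l\ge z\Lambda'$. Adding the two bounds completes the proof.
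\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:origin}]
Let $V$ be $w_{11}$ plus the largest weight of a path from $(2,1)$ to $v$ that avoids the diagonal. If $D_v\ne0$, then $G(v)=V$ by Theorem~\ref{thm:identity}. Also $D_v\le G(v)$.

Cutting the geodesic of $G'_n$ where it leaves row $k$ shows that $G'_n\le G(v)+Y_{k+1}$. The variable $Y_{k+1}$ is independent of $V$. Choose $s'\in(s,s_\infty)$ with $\Lambda_*(s')<\Lambda$. Then
\[
\E\big[D_ve^{sG_n'}\big]\le\E\big[Ve^{sV}\big]\,e^{(n-k)\Lambda}
\le C\exp\big((1+\varepsilon)n\Lambda_*(s')+2\varepsilon n\Lambda\big).
\]
For small $\varepsilon$ this is exponentially smaller than $Z_n$.
\end{proof}

\subsection{Proof of the comparison theorem}

For $s\in\mathcal O$, define $a(s)\in(s,\frac{1+s}2)$ by
\[
\Lambda(s)=\Lambda_{a(s)}(s).
\]
Thus $a(s)$ is the rate of the solvable wall that has the same exponential moment at $s$. By the implicit function theorem, $a$ is locally Lipschitz on $\mathcal O$.

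\begin{lemma}\label{lem:monotone}
If $\nu$ is NBU, then $a$ is nondecreasing on each interval in $\mathcal O$. If $\nu$ is NWU, then $a$ is nonincreasing on each interval in $\mathcal O$ on which $a\le\frac12$.
\end{lemma}

\begin{proof}
Let $f(p)=1/(p(1-p))$. At almost every $s\in\mathcal O$, equations \eqref{eq:Lambda-a} and \eqref{eq:rho} give
\[
f(\rho)=f(a-s)+a'(s)\big(f(a)-f(a-s)\big).
\]
Since $a<\frac{1+s}2$, we have $f(a)<f(a-s)$. Both $\rho$ and $a-s$ lie in $(0,\frac12)$, where $f$ is decreasing. Hence $a'(s)$ has the sign of $\rho+s-a$.

Suppose that $\nu$ is NBU. Proposition~\ref{prop:ode} gives $\rho+s<1$ and $\Lambda_a(s)\ge\Lambda_{\rho+s}(s)$. This rules out $\rho+s<a$.

Suppose that $\nu$ is NWU and $a\le\frac12$. Then $\rho+s<1+s-a<1$, and the proposition gives $\Lambda_a(s)\le\Lambda_{\rho+s}(s)$. But $\Lambda_b(s)<\Lambda_a(s)$ whenever $a<b<1+s-a$. Hence $\rho+s\le a$.
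\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $\Lambda(s_1)>\Lambda_\alpha(s_1)$ for some $0<s_1<\min(\alpha,s_\infty)$. Then $s_1\in\mathcal O$ and $a_1:=a(s_1)<\alpha\le\frac12$. Let $s_0$ be the left endpoint of the component of $\mathcal O$ containing $s_1$. By Lemma~\ref{lem:monotone},
\[
\Lambda(s)\ge\Lambda_{a_1}(s)\qquad\text{for }s_0<s\le s_1.
\]
If $s_0>0$, continuity gives $\Lambda(s_0)\ge\Lambda_{a_1}(s_0)>\Lambda_*(s_0)$, so $s_0\in\mathcal O$. This is impossible. If $s_0=0$, then $\Lambda'(0+)\ge1/(a_1(1-a_1))>g$, which contradicts \eqref{eq:conc}. Thus $\Lambda\le\Lambda_\alpha$ on $[0,\min(\alpha,s_\infty))$.

Next suppose that $s_\infty<\alpha$. Since $Z_1\le e^\Lambda$, monotone convergence gives $\E e^{s_\infty\omega}<\infty$. So $\bar\nu(h)<e^{-s_\infty h}$ for some $h>0$. The NBU property gives $\bar\nu(jh)\le\bar\nu(h)^j$ for all $j$. Hence $\E e^{s\omega}<\infty$ for some $s\in(s_\infty,1)$. By Appendix~\ref{app}, this contradicts the definition of $s_\infty$.

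We conclude that $Z_n\le e^{n\Lambda}\le e^{n\Lambda_\alpha}$ on $[0,\infty)$. Chebyshev's inequality gives the tail bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
First let $\nu$ be pinned, and fix $a_1\in(\alpha,\frac12)$. By Jensen's inequality $\Lambda(s)\ge gs$, so $\Lambda(s)>\Lambda_{a_1}(s)$ for small $s>0$.

Suppose that equality first occurs at some $s_1\in(0,\min(\alpha,s_\infty))$. Then $(0,s_1]\subset\mathcal O$, with $a<a_1$ on $(0,s_1)$ and $a(s_1)=a_1$. This contradicts Lemma~\ref{lem:monotone}. Letting $a_1\downarrow\alpha$ gives $\Lambda\ge\Lambda_\alpha$ on $[0,\min(\alpha,s_\infty))$. The inequality extends to all $s$, because $\Lambda$ is nondecreasing, $\Lambda=\infty$ beyond $s_\infty$, and $\Lambda_\alpha(s)\to\infty$ as $s\uparrow\alpha$.

Now let $\nu$ be critical, and let $\lambda>1$. The law of $\lambda\omega$ is NWU and pinned. Its passage time is at most $\lambda G_n$. Hence $\Lambda(s)\ge\Lambda_{1/2}(s/\lambda)$, and we let $\lambda\downarrow1$.

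Finally we bound $I$. By superadditivity, the limit $I$ exists on $\mathbb R$ and is finite, convex and nondecreasing. It satisfies $I(0)=0$ and $\PP(G_n\ge xn)\le e^{-nI(x)}$ for every $n$. Fix $x>0$ and let $s\ge0$ be a subgradient of $I$ at $x$. Put $c=sx-I(x)$, which is nonnegative because $I(0)=0$. Then
\[
\PP(G_n\ge r)\le e^{nc-sr}\qquad\text{for all }r.
\]
It follows that $\Lambda_\alpha(s')\le\Lambda(s')\le c$ for $0\le s'<s$. Thus $\Lambda_\alpha(s)\le c$, which also holds if $s=0$. This gives $I(x)\le sx-\Lambda_\alpha(s)\le I_\alpha(x)$.
\end{proof}

\begin{remark}\label{rem:critical}\normalfont
The time constant of the wall $\lambda\omega$ is continuous and nondecreasing in $\lambda$, and it is at least $\lambda\E\omega+1$. So there is a unique critical multiple as soon as some multiple is not pinned.

An NBU law is below the exponential law of the same mean in the convex order \cite{SS07}. Since $G_n$ is convex in the weights, $\lambda\omega$ is not pinned when $\lambda\E\omega\le2$.

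Suppose that all multiples of an NWU law were pinned. By Theorem~\ref{thm:main}(2), each would satisfy $\Lambda\ge\Lambda_{1/2}$. However, the passage time is at most that of an $n\times n$ square plus $\lambda\sum_lw_{ll}$. H\"older's inequality then gives $\limsup_{\lambda\downarrow0}\Lambda(s)\le\Lambda_*(s)<\Lambda_{1/2}(s)$ for $0<s<1$, a contradiction.
\end{remark}

\subsection{Passage to the fluctuation scale}

For the variance we need a lower bound on $Z_n$ in terms of $\Lambda$.

\begin{lemma}\label{lem:blocks}
Let $\nu$ be pinned. There are $C,u_0>0$ with the following property. For all conjugate exponents $p,q>1$, all $n\ge1$ and all $0\le s\le u_0/q$,
\[
n\Lambda(s)\le p^{-1}\log Z_n(ps)+Cs.
\]
In particular, $gn-C\le\E G_n\le gn$.
\end{lemma}

\begin{proof}
Call a pair $l<l'$ \emph{bad} if $X_{l,l'}$ equals the passage time in $\HH$ from $(l+1,l)$ to $(l',l'-1)$. Consecutive diagonal visits of a geodesic form a bad pair. The passage time just mentioned dominates a copy of $G_{l'-l-1}$. Since $g>4$, the estimates \eqref{eq:rains} and \eqref{eq:conc} show that a pair is bad with probability at most $Ce^{-c(l'-l)}$. By the Cauchy--Schwarz inequality, for small $u_0$ and $0\le u\le u_0$,
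\[
\beta_{l,l'}:=\E\big[e^{uX_{l,l'}}-1;\ (l,l')\text{ is bad}\big]\le Cue^{-c'(l'-l)}.
\]

Divide $\{1,\dots,Nn\}$ into $N$ blocks of length $n$. Let $\Xi$ be the sum of $X_{l,l'}$ over those consecutive visits of the geodesic of $G_{Nn}$ that lie in different blocks. Then $G_{Nn}-\Xi$ is at most a sum of $N$ independent copies of $G_n$.

Expand the product $e^{u\Xi}=\prod\big(1+(e^{uX_{l,l'}}-1)\big)$. Pairs that do not overlap involve disjoint sets of columns, so they are independent. Therefore
\[
\E e^{u\Xi}\le\prod(1+\beta_{l,l'})\le e^{CuN},
\]
where the product is over all pairs with $l$ and $l'$ in different blocks.

H\"older's inequality now gives $Z_{Nn}(s)\le Z_n(ps)^{N/p}e^{CsN}$. Let $N\to\infty$. For the last assertion, use $\Lambda(s)\ge gs$, divide by $s$ and let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
(1) For $0\le2s\le2^{-1/3}$,
\[
\Lambda_{1/2}(s)=2\operatorname{artanh}(2s)\le4s+\tfrac{16}3s^3+2(2s)^5.
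\]
Take $s=2^{-4/3}n^{-1/3}\sqrt r$ in Theorem~\ref{thm:main}(1). Chebyshev's inequality gives the stated bound.

For the lower tail, note that $G_n\ge X_{1,n}$. The variable $X_{1,n}$ is the passage time of size $n-1$ for the solvable wall $\mathrm{Exp}(1)$. It converges in law under the scaling of $\chi_n$, by \cite{BBCS18}. Hence $(\chi_n)$ is tight.

(2) The expansion $\Lambda_{1/2}(s)=4s+\frac{16}3s^3+O(s^5)$ gives $I_{1/2}(4+x)\sim\frac16x^{3/2}$. Apply Theorem~\ref{thm:main}(2).

(3) Let $\xi_n=(G_n-\E G_n)/\sqrt n$. By \eqref{eq:conc},
\[
\log\E e^{\theta\xi_n}=\tfrac12\theta^2\Var\xi_n+O(\theta^3)\qquad\text{as }\theta\downarrow0,
\]
uniformly for large $n$. Fix $\theta>0$ and $p>1$, and put $s=\theta/\sqrt n$. For large $n$, \eqref{eq:limits} and Lemma~\ref{lem:blocks} give
\[
\log\E e^{\theta\xi_n}-Cs\le n\big(\Lambda(s)-gs\big)\le p^{-1}\log\E e^{p\theta\xi_n}+Cs.
\]
Also $n(\Lambda_\alpha(s)-gs)\to\frac12\sigma_\alpha^2\theta^2$. Combine Theorem~\ref{thm:main} with the left inequality for NBU laws, and with the right inequality for NWU laws. Let $n\to\infty$, then $\theta\downarrow0$, and then $p\downarrow1$.
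\end{proof}

\appendix
\section{Standard estimates}\label{app}

\subsection{The bulk}

Let $L(A,B)$ be the full-space passage time across an $A\times B$ rectangle of independent exponential weights with mean one. For $0<p<1$ and $0\le s<1-p$,
\begin{equation}\label{eq:rains}
\E e^{sL(A,B)}\le\Big(\frac{p+s}p\Big)^{A}\Big(\frac{1-p}{1-p-s}\Big)^{B}.
\end{equation}
This follows from an identity of Rains; see \cite{EJS20}. For $A=B$ and $p=\frac{1-s}2$, the right side is $e^{A\Lambda_*(s)}$.

Rost's theorem \cite{Ros81} states that $L(\lfloor xn\rfloor,\lfloor yn\rfloor)/n\to(\sqrt x+\sqrt y)^2$ almost surely. Let $L_n$ be the passage time in $\HH$ between two cells whose difference is $(xn,yn)+O(1)$, where $x\ge y>0$. Then
\begin{equation}\label{eq:rost}
\liminf_{n\to\infty}n^{-1}\E L_n\ge(\sqrt x+\sqrt y)^2.
\end{equation}
To see this, fix large integers $A\ge B$ with $A/B$ close to $x/y$. Step $B$ cells to the right, and then concatenate $A\times B$ rectangles. None of them meets the diagonal, so Rost's theorem and Fatou's lemma bound each mean from below. In particular $g\ge4$.

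\subsection{Moments and concentration}

A sum over the at most $4^n$ paths shows that $\Lambda(s)<\infty$ whenever $s<1$ and $\E e^{s\omega}<\infty$. In particular $g<\infty$. Both conditions are necessary, since $G_2=w_{11}+w_{21}+w_{22}$.

There are $C,c>0$, depending on $\nu$, such that
\begin{equation}\label{eq:conc}
\E e^{s(G_n-\E G_n)}\le e^{Cs^2n}\qquad\text{for }|s|\le c.
\end{equation}
Consequently $\Lambda'(0+)=g$.

To prove \eqref{eq:conc} we use the Bobkov--Ledoux inequality \cite{BL97}. It states that a Lipschitz function $f$ of independent exponential variables with mean one satisfies
\[
\operatorname{Ent}(e^f)\le4\,\E\big[|\nabla f|^2e^f\big]\qquad\text{if }\max_i|\partial_if|\le\tfrac12.
\]
Condition on the diagonal weights. The partial derivatives of $G_n$ in the other weights are $0$ or $1$, and at most $2n$ of them are nonzero. Herbst's argument then bounds the conditional centered moment generating function by $e^{8s^2n}$ for $|s|\le\frac12$.

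The conditional mean of $G_n$ is $1$-Lipschitz in each of the $n$ diagonal weights. Its martingale differences are therefore bounded by $w_{ll}+\E\omega$. Each of them contributes a factor of at most $e^{Cs^2}$ for small $|s|$, which proves \eqref{eq:conc}.

\end{document}
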